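\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}
\def\vec#1{\bm{#1}}
\def\abs#1{\left\lvert#1\right\rvert}
\def\vev#1{\langle#1\rangle}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\def\eb{\varepsilon_B}

\begin{document}

\title{Bulk viscosity from dimer breakup and recombination in attractive Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The static bulk viscosity of the zero-range Fermi gas is known at high temperature only on the side of the resonance that has no bound state. I determine it for positive scattering length $a$, where it is governed by the conversion between atoms and dimers. At high temperature it is of first order in the fugacity. Its coefficient is set by the lifetime of a dimer and is bounded from above and below in terms of the breakup cross section. For tightly bound dimers I obtain the low-frequency peak in closed form, for any dimer fraction and including Bose degeneracy, in terms of two known few-body constants. In the BEC limit this peak loses weight but gains height. The static viscosity therefore does not approach that of a Bose gas, but diverges as $\zeta/n\propto(T_F/T)(k_Fa)^{-8}$ in both the normal and the superfluid phase. At low temperature, quasiparticle recombination gives a lower bound on $\zeta$ at every coupling.
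\end{abstract}
\maketitle

A fluid that is compressed at a finite rate lags behind equilibrium, and the bulk viscosity $\zeta$ measures the resulting dissipation. Conformal symmetry forbids such a lag in the free and in the unitary Fermi gas \cite{son2007}. At any other scattering length $a$ the pressure contains a term proportional to the Tan contact, and $\zeta(\omega)$ is the spectral function of this operator \cite{fujii2018,enss2019,nishida2019,hofmann2020}.

This relation brings $\zeta$ within reach of cold-atom experiments. It fixes the heating rate when $a$ is modulated \cite{fujii2018}, and it enters the noise of two-body losses \cite{zhang2026}. Hydrodynamics requires the static (dc) limit. This limit is the hardest to compute, because a slow mode of small spectral weight can dominate it.

Enss \cite{enss2019}, Nishida \cite{nishida2019} and Hofmann \cite{hofmann2020} evaluated $\zeta(\omega)$ to second order in the fugacity $z$. Reference~\cite{enss2019} quotes a dc value of order $z^2$ for both signs of $a$, adds Luttinger-Ward data for the degenerate gas, and expects $\zeta$ to approach the value of a weakly repulsive Bose gas for $a\to0^+$. Fujii and Nishida found that $\zeta(\omega)$ vanishes below the pair-breaking threshold in that limit \cite{fujii2020}. At high temperature, however, bound pairs produce a term $z^2\delta(\omega)$ which must be broadened by collisions \cite{nishida2019,fujii2020}. The closest earlier work is that of Fujii and Enss \cite{fujii2023}, who completed the $\mathcal O(z^2)$ dc viscosity for $a<0$. For $a>0$ they showed that the pair bubble is enhanced to order $z$ and that vertex corrections are equally large. They did not solve the vertex equation, and left the scaling of the bound-pair term as an open question. In the superfluid, $\zeta$ has been computed from phonons alone \cite{escobedo2009} and, at weak coupling, from fermionic quasiparticles alone \cite{twofluid2026}.

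In this work I answer that question and follow the dc viscosity through the dilute BEC side. The results are (a) the leading high-temperature term for every $a>0$, with two-sided bounds, (b) a closed formula for tightly bound dimers at any composition, (c) a divergence $\zeta\propto a^{-8}/T$ in the quantum degenerate BEC limit, above and below $T_c$, and (d) a low-temperature bound for the whole crossover. The mechanism is chemical relaxation, which goes back to Einstein \cite{einstein1920} and to Mandelstam and Leontovich \cite{mandelstam1937}. Khalatnikov applied it to the excitations of helium \cite{khalatnikov}, and slow number-changing reactions also dominate $\zeta$ in relativistic gases \cite{jeon1995,lu2011}. What is new here is its evaluation for the zero-range Fermi gas. I take the Boltzmann equation with bound states \cite{klimontovich1981,mclennan1982} as the starting point and solve it asymptotically, without a relaxation time approximation.

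\textit{Kinetic formulation.}---%
Consider a balanced gas in three dimensions with $a>0$, and set $\hbar=k_B=1$. The dimer binding energy is $\eb=1/ma^2$ and the thermal length is $\lambda=\sqrt{2\pi/mT}$. As in Ref.~\cite{enss2019} I write $v^2=\beta\eb$ and $z=e^{\beta\mu}$. If the collision rate is small compared to both $T$ and $\eb$, the normal gas is a nearly ideal mixture of atoms and dimers with densities
\begin{align}
  \label{eq:dens}
  n_A=2n_\sigma=\frac{2z}{\lambda^3},\qquad
  n_D=\frac{2^{3/2}}{\lambda^3}\,g_{3/2}(z_D).
\end{align}
Here $z_D=z^2e^{v^2}<1$, $g_s$ is the Bose function, and the total density is $n=n_A+2n_D=k_F^3/3\pi^2$. The dimers carry the contact $\mathcal C=8\pi n_D/a$, so that pressure and energy density obey $P-\frac23\mathcal E=\frac23\eb n_D$. Elastic collisions conserve this quantity. It relaxes only through the reactions
\begin{align}
  \label{eq:react}
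  \uparrow+\downarrow+\,\sigma\;\rightleftharpoons\;D+\sigma,\qquad
  \uparrow+\downarrow+\,D\;\rightleftharpoons\;D+D .
\end{align}

Write the deviation of the distributions from equilibrium as $\delta f=w\phi$, with $w=f$ for atoms and $w=f(1+f)$ for dimers. Let $(\phi,\psi)=\int w\phi\psi$, summed over momenta and species. By detailed balance the linearized collision operator $L$ has the quadratic form
\begin{align}
  \label{eq:form}
  (\phi,L\phi)=\int dR\,[\phi]^2 .
\end{align}
Here $dR$ is the equilibrium number of collisions per unit time and volume, with an event and its inverse counted once, and $[\phi]$ is the sum of $\phi$ over the outgoing particles minus the sum over the incoming ones. I denote by $R$ the total rate of recombinations, i.e., of the forward reactions \eqref{eq:react}. Let $X$ be the dimer number, projected orthogonally to the conserved particle number and energy. Then \cite{SM}
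\begin{align}
  \label{eq:kubo}
  \zeta(\omega)=\frac49\,\beta\eb^2\,\Re\bigl(X,(L-i\omega)^{-1}X\bigr).
\end{align}

\textit{Sum rule and recombination bound.}---%
The peak \eqref{eq:kubo} has the weight
\begin{align}
  \label{eq:W}
  W=\frac2\pi\int_0^\infty d\omega\,\zeta(\omega)=\frac49\,\beta\eb^2\,\chi ,
\end{align}
where $\chi=(X,X)$ is given by \cite{SM}
\begin{gather}
  \label{eq:chi}
  \frac1\chi=\frac1{\chi_D}+\frac4{n_A}+\frac{h^2}{c_V},\\
  \chi_D=\frac{2^{3/2}}{\lambda^3}\,g_{1/2}(z_D),\qquad
  h=v^2+3-\frac{3n_D}{2\chi_D},\notag\\
  c_V=\frac{15}4\beta P-\frac94\Bigl(n_A+\frac{n_D^2}{\chi_D}\Bigr).\notag
\end{gather}
Together with the pair-breaking continuum at $\omega>\eb$, this weight exhausts the viscosity sum rule \cite{taylor2010} of the mixture.

Equation~\eqref{eq:chi} reconciles two earlier statements. For $z\to0$ at fixed $v$ one has $\chi=n_D$, and $W$ equals the weight of the $\delta(\omega)$ term computed from the microscopic Kubo formula \cite{nishida2019,fujii2020}. When almost all atoms are bound, $\chi=n_A/4$ is exponentially small, in line with the absence of this term in Ref.~\cite{enss2019} and in the dimer limit of Ref.~\cite{fujii2020}.

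A small weight does not imply a small dc value. In a slow expansion at rate $\theta=\dot V/V$, the number $N_\sigma=Vn_\sigma$ of unbound atoms of one spin follows its equilibrium value. Only reactions can change it, and therefore
\begin{align}
  \label{eq:I}
  \int_\text{rec}dR\,[\phi]=I\theta,\qquad
  I=\Bigl(\frac{\partial N_\sigma}{\partial V}\Bigr)_{s,N},
\end{align}
where $s$ is the entropy per particle. The dissipated power per volume is $\zeta\theta^2=T(\phi,L\phi)$. Keeping only the reactions in \eqref{eq:form} and using the Cauchy-Schwarz inequality gives
\begin{align}
  \label{eq:bound}
  \zeta\;\geq\;\frac{TI^2}{R}.
\end{align}
The right-hand side is the classical relaxation formula \cite{mandelstam1937,khalatnikov}. As a lower bound it holds whether or not the reactions are slow. For the ideal mixture $I=-\frac23v^2\chi$, so the bound equals $W\chi/R$.

\textit{High-temperature limit.}---%
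For $z\to0$ at fixed $v>0$ the dimers are rare, and the atoms act on them as a thermal bath. A dimer of momentum $\vec q$ is broken up at the rate $\gamma(\vec q)$, which is $n_A$ times the average of $u\sigma_\text{br}(u)$ over the atoms. Here $u$ is the relative speed and $\sigma_\text{br}$ the breakup cross section. The dimer is scattered elastically at the rate $M(\vec q,\vec q')$. Both rates are linear in $z$ and are fixed by the three-body problem in vacuum \cite{stm1957,petrov2003}. The mean time $t(\vec q)$ until breakup obeys
\begin{align}
  \label{eq:life}
  \gamma(\vec q)\,t(\vec q)+\int_{\vec q'}M(\vec q,\vec q')\,[t(\vec q)-t(\vec q')]=1 .
\end{align}
Let $\vev{\cdots}$ be the Maxwell average over $\vec q$. The distortion of the atomic distribution drops out of \eqref{eq:kubo} at leading order, and one obtains \cite{SM}
\begin{gather}
  \label{eq:highT}
  \zeta=\frac49\,\beta\eb^2\,n_D\vev t\,[1+\mathcal O(z)],\\
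  \label{eq:twosided}
  \frac1{\vev\gamma}\;\leq\;\vev t\;\leq\;\Bigl\langle\frac1\gamma\Bigr\rangle<\infty .
\end{gather}
Since $n_D\propto z^2$ and $t\propto1/z$,
\begin{align}
  \label{eq:F}
  \lambda^3\zeta=z\,F(v)+\mathcal O(z^2),\qquad 0<F(v)<\infty
\end{align}
for every $v>0$. This settles the scaling left open in Ref.~\cite{fujii2023}: the vertex corrections neither cancel the first-order term nor lower its order further. They replace the time between collisions, which enters the pair bubble, by the time until breakup. The $\mathcal O(z^2)$ dc formula of Ref.~\cite{enss2019} is thus subleading at any fixed $v>0$. The expansion does not cover the narrow window around resonance in which $\eb$ is smaller than the collision rate.

\textit{Tightly bound dimers.}---%
For $v\gg1$ the reactions take place near threshold, where their rates are known. Petrov showed that the number of events $\uparrow+\uparrow+\downarrow\;\to\;\uparrow+D$ per unit time and volume is $\kappa_3(a^4/m)(\bar\varepsilon/\eb)n_\uparrow^2n_\downarrow$, with mean kinetic energy $\bar\varepsilon=3T/2$ and $\kappa_3\approx148$ \cite{petrov2003}. The factor $\bar\varepsilon/\eb$ is due to the Pauli principle. It is absent when the third body is a dimer \cite{dincao2009,deltuva2021}. I write the rate of that process as $\kappa_4(a^4/m)n_\uparrow n_\downarrow n_D$. Deltuva computed this threshold rate from the four-body equations and found it to be nonzero and universal \cite{deltuva2021}; I keep the pure number $\kappa_4$ as a symbol. Adding both spin channels of the first process,
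\begin{align}
  \label{eq:R}
  R=\frac{a^4}m\,n_\sigma^2\Bigl(\frac{3\kappa_3}{v^2}\,n_\sigma+\kappa_4n_D\Bigr).
\end{align}
The outgoing dimers have energies of order $\eb$, so there is no Bose enhancement.

Elastic collisions are now much faster than reactions, and the bound \eqref{eq:bound} is saturated. The peak becomes a single Lorentzian \cite{SM},
\begin{gather}
  \label{eq:lorentz}
  \zeta(\omega)=\frac{\zeta}{1+\omega^2\tau^2},\qquad \tau=\frac\chi R,\\
  \label{eq:main}
  \zeta=\frac{4\,(mT)^3\,v^8\,\chi^2}
  {9\,n_\sigma^2\,\bigl(3\kappa_3n_\sigma/v^2+\kappa_4n_D\bigr)} .
\end{gather}
With Eqs.~\eqref{eq:dens} and \eqref{eq:chi}, this is an explicit function of $T$, $\mu$ and $a$. It holds for any dimer fraction and for degenerate dimers outside the critical region, with relative corrections that vanish for $v\to\infty$.

When dimers are rare, $v^4n_D\ll n_A$, it yields the large-$v$ form of the coefficient in \eqref{eq:F},
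\begin{align}
  \label{eq:Flarge}
  F(v)\simeq\frac{256\pi^3}{27\kappa_3}\,v^{10}e^{2v^2}\approx1.99\,v^{10}e^{2v^2}.
\end{align}
The pair bubble alone suggests $\lambda^3\zeta\sim ze^{v^2}$ \cite{fujii2023}. The full result has twice this exponent, because only an exponentially small fraction of the collisions can break a dimer. For comparison, the second-order term of Ref.~\cite{enss2019} decreases as $z^2/v^2$.

\textit{BEC limit.}---%
Now let $a\to0^+$ at fixed $n$ and $T$. Unbound atoms become exponentially rare, and $\chi=n_\sigma/2$. Both $\chi^2$ and $R$ are then proportional to $n_\sigma^2$, so the atom density cancels from \eqref{eq:main}. What remains is a power law,
\begin{align}
  \label{eq:BEC}
  \frac\zeta n=\frac{9\pi^4\,\Gamma^2}{\kappa_4}\,\frac{T_F}T\,\frac1{(k_Fa)^8},
  \qquad \Gamma=\Bigl(\frac{\partial\ln T}{\partial\ln n}\Bigr)_s ,
\end{align}
with $T_F=k_F^2/2m$ and $\Gamma=2/3$ in the normal phase. The dc viscosity diverges in the limit in which the gas turns into an ideal, scale invariant Bose gas.

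The reason is that the limits $\omega\to0$ and $a\to0^+$ do not commute. The weight $W=\frac29Tv^4n_\sigma$ and the width $1/\tau=\kappa_4a^4nn_\sigma/m$ of the peak vanish with the same exponential factor $e^{-v^2/2}$. At any fixed $\omega>0$ the peak therefore disappears, in agreement with Ref.~\cite{fujii2020}. The Bose gas value anticipated in Ref.~\cite{enss2019} can apply only at frequencies far above $1/\tau$.

\textit{Superfluid phase.}---%
Below $T_c$, let $\zeta$ be the viscosity for a dilatation in which both fluids move together, usually called $\zeta_2$ \cite{khalatnikov}. The argument for \eqref{eq:bound} carries over with $N_\sigma$ counting the gapped fermionic quasiparticles. For $0<k_Fa\ll1$ the bound is again saturated, and Eq.~\eqref{eq:BEC} continues to hold \cite{SM}. Only the adiabatic exponent changes. With $c$ the sound speed of the ground state, $\Gamma=2/3$ for $T\gg mc^2$ and $\Gamma=5/6$ for $T\ll mc^2$. The viscosity thus keeps growing as $1/T$ below the transition, whereas the phonon contribution vanishes for $T\to0$ \cite{escobedo2009}.

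At low temperature the thermodynamic factor $I$ can be evaluated at any coupling, for either sign of $a$. Let $\Delta$ be the quasiparticle gap and $K=R/n_\sigma^2$ the rate coefficient for the annihilation of two quasiparticles into phonons. To leading order for $T\to0$ \cite{SM},
\begin{align}
  \label{eq:lowT}
  a^2\zeta\;\geq\;\frac{\Delta^2}{9TK}
  \Bigl(\frac{\partial\ln(\Delta/c)}{\partial a^{-1}}\Bigr)_n^2 .
\end{align}
Again the Boltzmann factor $e^{-\Delta/T}$ has cancelled. Where the quasiparticle minimum lies at zero momentum, the threshold law for exothermic two-body reactions \cite{wigner1948} makes $K$ tend to a constant. The bound then grows as $1/T$ even if $k_Fa$ is not small, unless $\Delta/c$ is stationary. At unitarity and on the BCS side the minimum lies at finite momentum, and I have not computed $K$ there. In that case Eq.~\eqref{eq:lowT} implies a divergent dc contact correlator under the additional condition $TK\to0$.

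\textit{Bulk/shear ratio.}---%
Kinetic theory without bound states gives $\zeta/\eta\propto[(P-2\mathcal E/3)/P]^2$ near unitarity \cite{dusling2013}, and Ref.~\cite{enss2019} uses this relation as a benchmark. It does not extend to $a>0$, even at high temperature. At fixed $v$ the shear viscosity $\eta$ is of order $z^0$ \cite{massignan2005} and the squared pressure anomaly is of order $z^2$, while Eq.~\eqref{eq:F} gives $\zeta/\eta\propto z$. In the normal BEC limit, $\eta\sim1/\lambda a^2$ and the relative anomaly is of order $v^2$. Equation~\eqref{eq:BEC} then exceeds the benchmark by a factor of order $1/na^2\lambda$.

To conclude, the dc bulk viscosity on the BEC side is set by the rate at which dimers are broken and formed. It is of first order in the fugacity at high temperature, and it grows as $a^{-8}/T$ in the degenerate molecular gas. The dc value is reached only for $\omega\tau\ll1$, so experiments should look for the peak at moderate $\eb/T$, where $\tau$ can be shorter than the lifetime of the sample. Two calculations remain: $F(v)$ at intermediate $v$, which requires numerical three-body cross sections in Eq.~\eqref{eq:life}, and the coefficient $K$ at unitarity.

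\appendix
\section{Supplemental material}

\subsection{Kinetic equation}
A distortion is a pair of isotropic functions $\phi=\{\phi_A(p),\phi_D(q)\}$, with $\phi_A$ the same for both spins. Atom number, dimer number and kinetic energy correspond to
\begin{align*}
  A=\{1,0\},\quad D=\{0,1\},\quad
  \mathcal K=\Bigl\{\frac{p^2}{2m},\frac{q^2}{4m}\Bigr\}.
\end{align*}
Split $L=L_\text{el}+L_\text{r}$ into its elastic and reactive parts, both nonnegative by \eqref{eq:form}. The kernel of $L_\text{el}$ is spanned by $A$, $D$ and $\mathcal K$. The kernel of $L$ is spanned by $N=A+2D$ and $H=\mathcal K-\eb D$. Let $Q$ project orthogonally to $N$ and $H$, so that $X=QD$. Then $[X]=0$ in an elastic collision and $[X]=1$ in a recombination, which gives
\begin{align}
  \label{eq:XLX}
  L_\text{el}X=0,\qquad (X,LX)=R .
\end{align}

In a uniform expansion each momentum, measured in the local rest frame, changes as $\dot{\vec p}=-\theta\vec p/3$. Choose $T(t)$ and $\mu(t)$ such that $\phi=Q\phi$. Their time derivatives contribute only multiples of $N$ and $H$ to the Boltzmann equation. Projecting with $Q$ leaves
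\begin{align*}
  (\partial_t+L)\phi=-\tfrac23\beta\theta\,Q\mathcal K=-\tfrac23\beta\eb\theta\,X .
\end{align*}
The excess pressure is $\frac23(\mathcal K,\phi)=\frac23\eb(X,\phi)$. Equating it to $-\theta$ times the complex viscosity gives Eq.~\eqref{eq:kubo}.

\subsection{Susceptibility and sum rule}
The scalar products of the ideal mixture are
\begin{gather*}
  (A,A)=n_A,\quad (D,D)=\chi_D,\quad (A,D)=0,\\
  (\mathcal K,A)=\tfrac32Tn_A,\quad (\mathcal K,D)=\tfrac32Tn_D,\quad
  (\mathcal K,\mathcal K)=\tfrac{15}4TP .
\end{gather*}
Hence $k=\beta\mathcal K-\frac32A-\frac32(n_D/\chi_D)D$ is orthogonal to $A$ and $D$, with $(k,k)=c_V$. The conserved quantities are spanned by $N=A+2D$ and $\beta H-\frac32N=k-hD$. The vector
\begin{align*}
  U=\frac D{\chi_D}-\frac{2A}{n_A}+\frac{hk}{c_V}
\end{align*}
is orthogonal to both, and $(U,D)=1$. Since $X$ also lies in the span of $A$, $D$ and $k$,
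\begin{align}
  \label{eq:X}
  X=\frac U{(U,U)},\qquad \chi=\frac1{(U,U)} .
\end{align}
This is Eq.~\eqref{eq:chi}.

A change $\delta\eb$ shifts the equilibrium distribution by $\phi=\beta\,\delta\eb\,D$ plus multiples of $N$ and $H$. Fixing the particle number and the entropy imposes $(N,\phi)=(H,\phi)=0$. Thus $\phi=\beta\,\delta\eb X$ and
\begin{align}
  \label{eq:dnD}
  (\partial n_D/\partial\eb)_{n,s}=\beta\chi .
\end{align}
At fixed $s$ the dimer fraction depends only on $\eb n^{-2/3}$. Using $N_\sigma=N/2-N_D$ one finds $I=-\frac23\beta\eb\chi$, as stated in the main text.

With $\mathcal C=8\pi n_D/a$ and Eq.~\eqref{eq:dnD}, the sum rule \cite{taylor2010,fujii2020} becomes
\begin{align*}
  \frac1{36\pi ma^2}\Bigl(\frac{\partial\mathcal C}{\partial a^{-1}}\Bigr)_{n,s}
  =\frac29\,\eb n_D+\frac49\,\beta\eb^2\chi .
\end{align*}
The first term equals $\mathcal C/36\pi ma$, the weight of the pair-breaking continuum \cite{enss2019}. The second term is $W$. For $z\to0$ it reduces to $\frac{8\sqrt2}9z^2T\lambda^{-3}v^4e^{v^2}$, which agrees with the bound-bound part of Eq.~(67) in Ref.~\cite{fujii2020}.

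\subsection{Virial expansion}
The dc limit of \eqref{eq:kubo} is $\zeta=\frac49\beta\eb^2G$ with
\begin{align}
  \label{eq:var}
  G=\sup_\phi\,\bigl\{2(X,\phi)-(\phi,L\phi)\bigr\}.
\end{align}
The small parameter is $x=n_D/n_A\simeq\sqrt2\,ze^{v^2}$. Quantum statistics changes the collision rates only at relative order $z$. The functional \eqref{eq:var} is unchanged when $N$ or $H$ is added to $\phi$, so one may take $\phi_A$ orthogonal to $1$ and $p^2$. The atomic component of $X$ is a combination of these two functions and drops out:
\begin{align*}
  (X,\phi)=n_D\vev{X_D\phi_D}.
\end{align*}
By \eqref{eq:X}, $X_D-1$ is a linear function of $q^2$ with coefficients of order $x$.

Detailed balance expresses each recombination rate through the inverse binary collision. Therefore
\begin{multline*}
  (\phi,L\phi)=n_An_D\bigl[x^{-1}B_{AA}(\phi_A)+B_{AD}(\phi_A,\phi_D)\\
  +x\,B_{DD}(\phi_A,\phi_D)\bigr],
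\end{multline*}
where the forms $B\geq0$ describe atom-atom, atom-dimer and dimer-dimer collisions and do not depend on the densities. For $\phi_A=0$,
\begin{multline*}
  n_AB_{AD}(0,\phi_D)\equiv\mathcal B(\phi_D)=\vev{\gamma\phi_D^2}\\
  +\frac12\Bigl\langle\int_{\vec q'}M(\vec q,\vec q')
  [\phi_D(\vec q)-\phi_D(\vec q')]^2\Bigr\rangle .
\end{multline*}
The Euler-Lagrange equation of $2\vev{\phi_D}-\mathcal B(\phi_D)$ is Eq.~\eqref{eq:life}, so
\begin{align}
  \label{eq:vart}
  \vev t=\sup_{\phi_D}\,\bigl\{2\vev{\phi_D}-\mathcal B(\phi_D)\bigr\}.
\end{align}
The constant trial function $\phi_D=1/\vev\gamma$ gives the lower bound in \eqref{eq:twosided}. Dropping the elastic term and maximizing at each $\vec q$ gives the upper bound.

To see that the upper bound is finite, write the breakup rate of a dimer with velocity $\vec V=\vec q/2m$ as
\begin{align*}
  \gamma=n_A\Bigl(\frac m{2\pi T}\Bigr)^{3/2}\int d^3u\;
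  e^{-m(\vec V+\vec u)^2/2T}\,u\,\sigma_\text{br}(u).
\end{align*}
Since $\kappa_3>0$, detailed balance makes $\sigma_\text{br}$ positive on some interval $u_0<u<u_1$ above threshold. Hence $\gamma\geq\text{const}\times n_Ae^{-m(V+u_1)^2/2T}$. A dimer is twice as heavy as an atom, so its Maxwell weight $e^{-mV^2/T}$ decays faster than this. It follows that $\vev{q^j/\gamma}<\infty$ for all $j\geq0$. This also shows that replacing $X_D$ by $1$ changes the supremum only at relative order $x$.

It remains to show that $\phi_A$ can be neglected. The trial function $\phi=\{0,t\}$ in \eqref{eq:var} gives $G\geq n_D\vev t[1-\mathcal O(x)]$. For the reverse inequality I use a standard property of linearized Boltzmann operators \cite{coercive}: on functions orthogonal to the collision invariants, the collision form is comparable to the squared norm weighted with the collision frequency. The collision frequencies of an atom in $B_{AA}$ and in $B_{AD}$ are comparable. Both fall as $1/p$ at large $p$, where scattering takes place on individual atoms. Thus $B_{AD}(\phi_A,0)\leq C\,B_{AA}(\phi_A)$ with a constant $C$ that depends only on $v$. For $0<\epsilon<1$ every nonnegative quadratic form obeys
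\begin{align*}
  B_{AD}(\phi_A,\phi_D)\geq(1-\epsilon)B_{AD}(0,\phi_D)-\epsilon^{-1}B_{AD}(\phi_A,0).
\end{align*}
With $\epsilon=Cx$ the last term is compensated by $x^{-1}B_{AA}$. Dropping $B_{DD}\geq0$ leaves
\begin{align*}
  (\phi,L\phi)\geq(1-Cx)\,n_D\,\mathcal B(\phi_D),
\end{align*}
and so $G\leq n_D\vev t[1+\mathcal O(x)]$. This gives Eq.~\eqref{eq:highT}.

The ideal mixture omits the contact of unbound pairs. Its contributions to the dc viscosity, including the pinch-enhanced fermionic one, are of order $z^2$ \cite{fujii2023} and do not affect $F(v)$.

\subsection{Tight-binding limit}
Let $P_\perp$ project orthogonally to $A$, $D$ and $\mathcal K$, and define $L_\perp=P_\perp LP_\perp$ and $Y=P_\perp L_\text{r}X$. The range of $Q$ consists of $X$ and the range of $P_\perp$. Inverting $L-i\omega$ in this block form and using \eqref{eq:XLX} gives the identity
\begin{gather}
  \label{eq:schur}
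  \bigl(X,(L-i\omega)^{-1}X\bigr)=\frac{\chi^2}{R\,[1-\delta(\omega)]-i\omega\chi},\\
  \delta(\omega)=\frac1R\bigl(Y,(L_\perp-i\omega)^{-1}Y\bigr).\notag
\end{gather}
Because $L_\perp\geq L_\text{el}\geq0$ on the range of $P_\perp$,
\begin{align*}
  \abs{\delta(\omega)}\leq\delta(0)\leq\tau_\text{el}\frac{(Y,Y)}R,\qquad
  \tau_\text{el}\equiv\frac{(Y,L_\text{el}^{-1}Y)}{(Y,Y)} .
\end{align*}
The distortion $Y$ has no component along any invariant of elastic collisions. Up to Gaussian tails it involves kinetic energies $\lesssim\eb$. There the elastic cross sections are of order $a^2$, with atom-dimer and dimer-dimer scattering lengths $1.2a$ and $0.6a$ \cite{stm1957,petrov2004}. Hence $\tau_\text{el}$ is at most of the order of the elastic mean free time $m\lambda/na^2$. This holds at any composition, since every particle can scatter on the majority species.

To estimate $(Y,Y)$, let $r_\text{in}$ and $r_\text{out}$ be the rates at which equilibrium recombinations empty and fill a given one-particle state. From $[X]=1$ one has $wL_\text{r}X=r_\text{out}-r_\text{in}$. Since $w\geq f$,
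\begin{align}
  \label{eq:YY}
  (Y,Y)\leq\int\frac{r_\text{in}^2}f+\int\frac{r_\text{out}^2}f .
\end{align}
The ratio $r_\text{in}/f$ is the rate at which a given particle takes part in a recombination, and is at most of order $n^2a^4/m$. Each event has three incoming particles, so $\int r_\text{in}=3R$. The first term of \eqref{eq:YY} therefore contributes $\mathcal O(na^2\lambda)$ to $\delta$.

By detailed balance, $r_\text{out}/f$ is the rate at which a given particle takes part in a breakup. Let it have mass $m_1$ and speed $V$, and let its thermal partner have mass $m_2$. Breakup requires a relative speed above $u_0$, where $m_1m_2u_0^2/2(m_1+m_2)=\eb$. For $V<u_0$ the rate thus carries the factor $e^{-m_2(u_0-V)^2/2T}$. The second term of \eqref{eq:YY} is then governed by the activation energy
\begin{align*}
  \min_V\Bigl[\frac{m_1}2V^2+m_2(u_0-V)^2\Bigr]
  =\eb\Bigl(1+\frac{m_1}{m_1+2m_2}\Bigr).
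\end{align*}
The same reaction contributes to $R$ with activation energy $\eb$ and with one factor of the collision rate fewer. For $(m_1,m_2)=(m,2m)$, $(2m,m)$ and $(2m,2m)$, the excess activation energy is $\eb/5$, $\eb/2$ and $\eb/3$. Altogether,
\begin{align}
  \label{eq:delta}
  \abs{\delta(\omega)}=\mathcal O(na^2\lambda)+\mathcal O\bigl(v^je^{-v^2/5}\bigr)
\end{align}
with some fixed power $j$. In the normal phase $n\lambda^3$ is bounded, and $na^2\lambda=n\lambda^3/2\pi v^2$. Hence $\delta\to0$ for $v\to\infty$, and Eq.~\eqref{eq:schur} reduces to the Lorentzian \eqref{eq:lorentz} with $\zeta=\frac49Tv^4\chi^2/R$. Inserting \eqref{eq:R} and $a^4/m=1/m^3T^2v^4$ gives Eq.~\eqref{eq:main}.

The effects outside the ideal mixture are small in the same limit. Mean-field shifts of order $na/m$ change $\chi$ and $R$ at relative order $na\lambda^2\sim n\lambda^3/v$. Reactions with further particles are suppressed by powers of $na^3$. The interaction pressure relaxes within $\tau_\text{el}$ and adds at most $\beta n(na/m)^2\tau_\text{el}\sim n^2\lambda^3$ to $\zeta$, which is negligible against \eqref{eq:main}.

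The two limits in the main text follow directly. For $v^4n_D\ll n_A$ one has $\chi=n_D$, and the first term of \eqref{eq:R} dominates:
\begin{align*}
  \zeta=\frac{4(mT)^3v^{10}}{27\kappa_3}\,\frac{n_D^2}{n_\sigma^3}.
\end{align*}
With $n_D^2/n_\sigma^3=8ze^{2v^2}\lambda^3$ and $(mT)^3=8\pi^3/\lambda^6$ this is Eq.~\eqref{eq:Flarge}. For $v^4n_A\ll n_D$ one has $\chi=n_\sigma/2$ and $n_D=n/2$, so
\begin{align}
  \label{eq:BECnormal}
  \zeta=\frac{2}{9\kappa_4\,mT\,n\,a^8}.
\end{align}
This is Eq.~\eqref{eq:BEC} with $\Gamma=2/3$.

\subsection{Superfluid phase}
In the superfluid, Eq.~\eqref{eq:form} describes collisions among bosonic excitations and fermionic quasiparticles. Spin conservation allows the quasiparticles to be created or destroyed only in $\uparrow\downarrow$ pairs. The derivation of \eqref{eq:bound} uses nothing else.

First let $0<k_Fa\ll1$ and $T\ll\eb$. The quasiparticles are unbound atoms with density $n_\sigma=\lambda^{-3}e^{-\Delta/T}$ and gap $\Delta=\eb/2+\mathcal O(na/m)$. Along an adiabat $d\ln T/d\ln V=-\Gamma$, and therefore
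\begin{align*}
  I=-\frac{\Gamma\eb}{2T}\,n_\sigma\,\bigl[1+\mathcal O(T/\eb)+\mathcal O(na^3)\bigr].
\end{align*}
Recombination takes place within a distance of order $a$, far below the particle spacing, the healing length and $\lambda$. The three incoming particles are distinguishable and weakly coupled, and the outgoing states are empty. The rate is thus $R=\kappa_4(a^4/m)n_\sigma^2n/2$, whether or not the incoming dimer belongs to the condensate. Recombination into a single bosonic excitation is forbidden by energy and momentum conservation. It follows that
\begin{align*}
  \frac{TI^2}R=\frac{\Gamma^2}{2\kappa_4\,mT\,n\,a^8},
\end{align*}
which is Eq.~\eqref{eq:BEC}. For $T\gg mc^2$ the entropy is that of the ideal Bose gas, and $\Gamma=2/3$. For $T\ll mc^2$ it is carried by phonons and is proportional to $V(T/c)^3$. Then $T\propto cn^{1/3}$ along an adiabat, and $c\propto(na)^{1/2}$ gives $\Gamma=5/6$.

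Two steps led to the inequality in \eqref{eq:bound}, and both become sharp here. The Cauchy-Schwarz step is an equality if $[\phi]$ is the same in all recombinations. This is the case when the quasiparticles share the temperature of the bosons and differ from equilibrium only by a chemical potential. Their thermalization time is a power of $1/T$ and $1/k_Fa$, whereas their lifetime is proportional to $e^{\Delta/T}$, so the deviations are exponentially small. The other step dropped the dissipation of the Bose gas itself. For $T\gg mc^2$ this is of order $(n^2a/m)\tau_\text{el}\sim n\lambda/a$ \cite{nikuni2001}, and it vanishes for $T\to0$ \cite{escobedo2009}. Outside the critical region it is negligible against \eqref{eq:BEC}.

Finally let $T\to0$ at arbitrary coupling. By dimensional analysis $N_\sigma/N$ depends only on $s$ and $k_Fa$, so
\begin{align*}
  I=\frac1{3a}\Bigl(\frac{\partial n_\sigma}{\partial a^{-1}}\Bigr)_{n,s}.
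\end{align*}
The density $n_\sigma$ is $e^{-\Delta/T}$ times a prefactor that is a power of $T$. The phonons carry the entropy, so $T/c$ is constant at fixed $n$ and $s$, up to relative corrections of order $T^2$. Hence $\Delta/T\propto\Delta/c$ and
\begin{align*}
  I=-\frac{n_\sigma}{3a}\Bigl[\frac\Delta T
  \Bigl(\frac{\partial\ln(\Delta/c)}{\partial a^{-1}}\Bigr)_n+\mathcal O(T^0)\Bigr].
\end{align*}
Inserting this and $R=Kn_\sigma^2$ into \eqref{eq:bound} gives Eq.~\eqref{eq:lowT}. The bound on $\zeta$ vanishes at unitarity, as conformal symmetry requires. In the BEC limit $\Delta/c\propto a^{-5/2}$ and $K=\kappa_4a^4n/2m$, and it reproduces Eq.~\eqref{eq:BEC} with $\Gamma=5/6$.

\end{document}
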